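\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Smile Asymptotics via Chebyshev's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benaim and Friz showed that Black--Scholes implied variance has a limiting
slope in log-strike whenever a derivative of the moment generating function,
or its logarithm, blows up in a regularly varying way at the critical
exponent. We give a short proof of their theorem which uses no Tauberian
theory. Both criteria follow from one application of Chebyshev's inequality
to a tilted law, whose variance is controlled by convexity. The passage from
tails to implied volatility is proved as well, so the whole argument needs
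only calculus and elementary probability.
\end{abstract}

\section{Introduction}

Let $X$ be a risk-neutral return with distribution function $F$, tail
$\bar F=1-F$ and moment generating function (mgf) $M(r)=E[e^{rX}]$. Suppose
that the critical exponent $r^*=\sup\{r:M(r)<\infty\}$ lies in $(1,\infty)$.
Lee's moment formula \cite{Lee} identifies the upper limit of $V(k)^2/k$,
where $V(k)$ is the implied volatility at log-strike $k$. One would like a
true limit,
\begin{equation}
\lim_{k\to\infty}V(k)^2/k=\psi(r^*-1),\qquad
\psi(a):=2-4\bigl(\sqrt{a^2+a}-a\bigr).  \label{slope}
\end{equation}
By the tail-wing formula \cite{BF1}, this holds as soon
as\footnote{Throughout, $g\sim h$ means $g/h\to1$. Limits in $x$ and $k$ are
taken at $+\infty$, and limits in $s$ at $0+$.}
\begin{equation}
\log\bar F(x)\sim-r^*x.  \label{tail}
\end{equation}
The upper bound on $\bar F$ in (\ref{tail}) is Markov's inequality. The lower
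bound can fail, because $F$ may put very little mass on long intervals.

Benaim and Friz \cite{BF2} proved (\ref{tail}), and hence (\ref{slope}), when
either $M^{(n)}(r^*-s)$ for some $n$ (Criterion I) or $\log M(r^*-s)$
(Criterion II) is regularly varying in $1/s$ with positive index, and likewise
for the left wing. Their proof uses Karamata's Tauberian theorem for the first
criterion and Kohlbecker's for the second. It then returns to $\bar F$ by way
of the smooth variation theorem, asymptotic inversion and Bingham's lemma.

We prove the same theorem without any of these tools. Consider the probability
law on $(0,\infty)$ proportional to
\[
y^ne^{(r^*-s)y}\,dF(y),
\]
and choose $s$ so that its mean is $x$. If its standard deviation is a small
fraction of $x$, then half of its mass lies near $x$, and this gives the lower
bound in (\ref{tail}). Under Criterion II the ratio of standard deviation to
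mean tends to $0$ already for $n=0$. Under Criterion I it tends to
$\rho^{-1/2}$, where $\rho$ is the index of regular variation. This need not
be small, but each further factor $y$ raises the index by one, and powers of
$y$ are invisible on the scale of (\ref{tail}).

The ingredients are classical. Moving the mean by an exponential tilt is
Cram\'er's method for lower bounds. Concentrating an exponential kernel by a
high power of $y$ is the idea of the Post--Widder inversion formula
\cite[VII.6]{Fe}. The closest arguments we know concern power series with
non-negative coefficients. Cant\'on, Fern\'andez, Fern\'andez and Maci\'a
\cite{CFFM}, following Rosenbloom's probabilistic approach, bound gaps in the
coefficients by the variance of a tilted law whose mean is placed in the gap.
They also show that regular growth of the logarithm of such an entire function
makes the tilted laws concentrate, a theme they trace to P\'olya--Szeg\H{o},
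Hayman and Simi\'c. Our contribution is to combine these ideas into a single
proof of both criteria.

Among related results, Nakagawa \cite{Na} obtains (\ref{tail}) by complex
Tauberian methods when $r^*$ is a pole of $M$. Aly \cite{Aly} studies finer
tail estimates under a strengthening of Criterion II, and Gulisashvili
\cite{Gu} characterizes the existence of the limit in Lee's formula through
option prices. Mimica \cite{Mi} gives a short real-variable argument for a
statement that includes Criterion I. That argument takes the existence of
$\lim x^{-1}\log\bar F(x)$ as its starting point, which is exactly what has to
be shown here; see Section \ref{lacunary}.

Sections \ref{background}--\ref{smile} contain the complete proof. Our
Theorems \ref{critI}, \ref{critII} and \ref{main} are Theorems 7, 8 and 10 in
the arXiv version of \cite{BF2}. The two examples in Section \ref{examples}
are not needed for the proof.

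\section{Background in Regular Variation\label{background}}

For $\rho>0$, write $f\in B_\rho$ if $f$ is positive and continuous for small
$s>0$ and
\[
f(\lambda s)/f(s)\to\lambda^{-\rho}\quad\text{as }s\to0+,
\text{ for every }\lambda>0.
\]
For continuous $f$, this is the same as $f(s)\sim s^{-\rho}l(1/s)$ with $l$
slowly varying, which is the formulation of \cite{BF2}. A continuous function
asymptotic to a member of $B_\rho$ is again in $B_\rho$. We need two standard
facts; the second is the usual monotone density argument, cf.\
\cite[Section 1.7]{BGT}.

\begin{lemma}
\label{rv}Let $f\in B_\rho$ with $\rho>0$.\newline
(a) There is $c>0$ such that $f(s)\geq cs^{-\rho/2}$ for small $s$.\newline
(b) If $f$ is convex and differentiable, then $-f'(s)\sim\rho f(s)/s$.
\end{lemma}

\begin{proof}
(a) For small enough $s_0$, the function $h(s)=s^{\rho/2}f(s)$ satisfies
$h(s/2)\geq h(s)$ on $(0,s_0]$. So it is bounded below there by its minimum
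over $[s_0/2,s_0]$.

(b) The graph of $f$ lies above its tangents, so
\[
(\lambda-1)\frac{sf'(s)}{f(s)}\leq\frac{f(\lambda s)}{f(s)}-1
\to\lambda^{-\rho}-1.
\]
Thus $(\lambda^{-\rho}-1)/(\lambda-1)$ is an upper bound for $\limsup sf'/f$
if $\lambda>1$, and a lower bound for $\liminf sf'/f$ if $\lambda<1$. Let
$\lambda\to1$.
\end{proof}

\section{Tilted Laws and Log-Tails\label{tails}}

In this section $F$ is any finite Borel measure on $\mathbb R$. Put
$F(x)=F((-\infty,x])$, $\bar F(x)=F((x,\infty))$ and
$M(r)=\int e^{ry}dF(y)$, and let
\[
r^*=\sup\{r:M(r)<\infty\},\qquad q^*=\sup\{q:M(-q)<\infty\}.
\]
Statements about the right tail assume $r^*\in(0,\infty)$, and those about the
left tail assume $q^*\in(0,\infty)$. The reflection $y\mapsto-y$ exchanges the
two, so we only give proofs on the right.\footnote{Whether a tail includes its
endpoint is immaterial, since
$\bar F(x)\leq F([x,\infty))\leq\bar F(x-1)$.}

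For integers $n\geq0$ and $0<s<r^*$, define
\[
L_n(s):=\int_{(0,\infty)}y^ne^{(r^*-s)y}\,dF(y).
\]
These functions are finite and positive, with $L_n'=-L_{n+1}$. The integrand
is bounded for $y\leq0$, uniformly in $s\leq r^*/2$, so
\begin{equation}
M^{(n)}(r^*-s)=L_n(s)+O(1).  \label{ML}
\end{equation}
Let $P_{n,s}$ be the probability law $y^ne^{(r^*-s)y}dF(y)/L_n(s)$ on
$(0,\infty)$. Its mean and variance are
\begin{equation}
m_n:=\frac{L_{n+1}}{L_n}=-(\log L_n)',\qquad
m_n^2\Bigl(\frac{m_{n+1}}{m_n}-1\Bigr)=(\log L_n)''.  \label{mv}
\end{equation}
In particular $\log L_n$ is convex, and so is $L_n$.

\begin{proposition}
\label{cheb}Suppose that for every $\delta>0$ there is an $n\geq0$ such that
\[
L_n(s)\to\infty\quad\text{and}\quad
\limsup_{s\to0+}\frac{m_{n+1}(s)}{m_n(s)}<1+\delta.
\]
Then $\log\bar F(x)\sim-r^*x$.
\end{proposition}

\begin{proof}
For $0<r<r^*$ we have $\bar F(x)\leq M(r)e^{-rx}$, so
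$\limsup x^{-1}\log\bar F(x)\leq-r^*$.

For the lower bound, fix $\varepsilon\in(0,1)$. Take the $n$ given by
$\delta=\varepsilon^2/2$, and choose $s_0$ so that $L_n\geq2$ and
$m_{n+1}/m_n\leq1+\delta$ on $(0,s_0]$. Since $\log L_n\to\infty$, the
positive continuous function $m_n=-(\log L_n)'$ is unbounded on $(0,s_0]$.
Hence every $x\geq m_n(s_0)$ equals $m_n(s)$ for some $s\in(0,s_0]$.

By (\ref{mv}), the law $P_{n,s}$ then has mean $x$ and variance at most
$\varepsilon^2x^2/2$. By Chebyshev's inequality it gives mass at least $1/2$
to $J=((1-\varepsilon)x,(1+\varepsilon)x)$. Therefore
\[
1\leq L_n(s)P_{n,s}(J)=\int_Jy^ne^{(r^*-s)y}dF(y)
\leq(2x)^ne^{r^*(1+\varepsilon)x}\,\bar F((1-\varepsilon)x).
\]
This holds for all large $x$, with $n$ fixed, so
\[
\liminf_{x\to\infty}\frac{\log\bar F(x)}{x}
\geq-r^*\frac{1+\varepsilon}{1-\varepsilon}.
\]
Let $\varepsilon\to0$.
\end{proof}

Under the first criterion we apply the proposition to a high derivative.

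\begin{theorem}[Criterion I]
\label{critI}Let $n\geq0$ be an integer and let $\rho>0$.\newline
(i) If $s\mapsto|M^{(n)}(-q^*+s)|$ is in $B_\rho$, then
$\log F(-x)\sim-q^*x$.\newline
(ii) If $s\mapsto|M^{(n)}(r^*-s)|$ is in $B_\rho$, then
$\log\bar F(x)\sim-r^*x$.
\end{theorem}

\begin{proof}
By Lemma \ref{rv}(a), $|M^{(n)}(r^*-s)|\to\infty$, so (\ref{ML}) gives
$L_n\in B_\rho$. By Lemma \ref{rv}(b), $m_n\sim\rho/s$, and so
$L_{n+1}=m_nL_n\in B_{\rho+1}$. By induction, $L_{n+j}\in B_{\rho+j}$ and
$m_{n+j}\sim(\rho+j)/s$ for every $j\geq0$. Thus
\[
L_{n+j}\to\infty\quad\text{and}\quad
\frac{m_{n+j+1}}{m_{n+j}}\to1+\frac1{\rho+j}.
\]
As $j$ is arbitrary, Proposition \ref{cheb} applies.
\end{proof}

Under the second criterion, $n=0$ is enough.

\begin{theorem}[Criterion II]
\label{critII}Let $\rho>0$.\newline
(i) If $s\mapsto\log M(-q^*+s)$ is in $B_\rho$, then
$\log F(-x)\sim-q^*x$.\newline
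(ii) If $s\mapsto\log M(r^*-s)$ is in $B_\rho$, then
$\log\bar F(x)\sim-r^*x$.
\end{theorem}

\begin{proof}
By Lemma \ref{rv}(a) and (\ref{ML}), $L_0\to\infty$ and the convex function
$K=\log L_0$ is in $B_\rho$. Lemma \ref{rv}(b) gives $m_0\sim\rho K/s$. Hence
\[
\log L_1=K+\log m_0=K+\log K+\log(1/s)+O(1)\sim K,
\]
where the last step uses $K\geq cs^{-\rho/2}$. So the convex function
$\log L_1$ is also in $B_\rho$, and Lemma \ref{rv}(b) gives
$m_1\sim\rho K/s\sim m_0$. Proposition \ref{cheb} applies with $n=0$.
\end{proof}

\section{Application to the Smile\label{smile}}

Now let $F$ be the law of a risk-neutral return, so that $M(0)=M(1)=1$. With
$\Phi$ the standard normal distribution function, put
\[
c_{BS}(k,\sigma)=\Phi(-k/\sigma+\sigma/2)-e^k\Phi(-k/\sigma-\sigma/2).
\]
Differentiation and the symmetry of $\Phi$ give the familiar identities
\begin{align}
\partial_\sigma c_{BS}(k,\sigma)&=\Phi'(-k/\sigma+\sigma/2)>0,\label{vega}\\
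c_{BS}(-k,\sigma)&=1-e^{-k}+e^{-k}c_{BS}(k,\sigma).\label{sym}
\end{align}
The implied volatility $V(k)$ is defined by
$c_{BS}(k,V(k))=\int(e^y-e^k)^+dF(y)$.

The next statement is the case of the tail-wing formula \cite{BF1} that we
need. We prove it by comparison with volatilities proportional to $\sqrt k$,
as in \cite{Lee}.

\begin{proposition}
\label{wing}Let $a\in(0,\infty)$.\newline
(i) If $\log F(-x)\sim-ax$, then $V(-k)^2/k\to\psi(a)$.\newline
(ii) If $\log\bar F(x)\sim-(a+1)x$, then $V(k)^2/k\to\psi(a)$.
\end{proposition}

\begin{proof}
By Fubini's theorem, together with (\ref{sym}) and $M(1)=1$ for the first
line,
\begin{align*}
c_{BS}(k,V(-k))&=e^k\int(e^{-k}-e^y)^+dF(y)
=e^k\int_k^\infty e^{-x}F(-x)\,dx,\\
c_{BS}(k,V(k))&=\int_k^\infty e^x\bar F(x)\,dx.
\end{align*}
Put $W(k)=V(-k)$ in case (i) and $W(k)=V(k)$ in case (ii). In either case,
integrating the assumed tail estimate gives
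\begin{equation}
k^{-1}\log c_{BS}(k,W(k))\to-a.  \label{price}
\end{equation}
For $k>0$ we have $c_{BS}(k,0+)=0$, so (\ref{vega}) yields
\[
c_{BS}(k,b\sqrt k)=\sqrt{\frac k{2\pi}}\int_0^be^{-kI(u)}du,\qquad
I(u):=\frac{(2-u^2)^2}{8u^2}.
\]
On $(0,\sqrt2)$ the function $I$ decreases strictly and continuously from
$\infty$ to $0$. For $0<b'<b<\sqrt2$ the integral therefore lies between
$(b-b')e^{-kI(b')}$ and $be^{-kI(b)}$, and it follows that
\begin{equation}
k^{-1}\log c_{BS}(k,b\sqrt k)\to-I(b).  \label{bs}
\end{equation}
Let $b_0\in(0,\sqrt2)$ solve $I(b_0)=a$; solving the quadratic gives
$b_0^2=\psi(a)$. If $0<b_1<b_0<b_2<\sqrt2$, then (\ref{price}), (\ref{bs}) and
the monotonicity of $c_{BS}(k,\cdot)$ show that $b_1\sqrt k<W(k)<b_2\sqrt k$
for all large $k$. Hence $W(k)^2/k\to b_0^2$.
\end{proof}

We arrive at the main theorem of \cite{BF2}.

\begin{theorem}
\label{main}If $q^*\in(0,\infty)$ and hypothesis (i) of Criterion I or of
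Criterion II holds, then
\[
\lim_{k\to\infty}V(-k)^2/k=\psi(q^*).
\]
If $r^*=p^*+1\in(1,\infty)$ and hypothesis (ii) of Criterion I or of
Criterion II holds, then
\[
\lim_{k\to\infty}V(k)^2/k=\psi(p^*).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{critI} or \ref{critII}, and then Proposition \ref{wing}
with $a=q^*$ or $a=p^*$.
\end{proof}

\section{Two Examples\label{examples}}

\subsection{Beyond both criteria: a Poisson time change}

Proposition \ref{cheb} does not mention regular variation and can be checked
directly. The cumulant generating function $\kappa$ of the double exponential
L\'evy model has a simple pole at its critical exponent $r^*>1$. Evaluate this
process at an independent Poisson time of mean one, so that
$\log M=e^\kappa-1$. Then $\log M(r^*-s)$ and all $M^{(n)}(r^*-s)$ grow faster
than any power of $1/s$, and neither criterion holds. However, at $r^*-s$,
\[
\frac{MM''}{(M')^2}=1+e^{-\kappa}\Bigl(1+\frac{\kappa''}{(\kappa')^2}\Bigr)\to1.
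\]
By (\ref{ML}) this says $m_1/m_0\to1$. So (\ref{tail}) holds and, with the
risk-neutral drift $\kappa(1)=0$, so does (\ref{slope}).

\subsection{A lacunary law\label{lacunary}}

Criterion I cannot be relaxed to two-sided power bounds. Fix $r^*>0$ and let
$F$ have mass $C2^je^{-r^*2^j}$ at $2^j$ for $j\geq0$, where $C$ is a
normalizing constant. Then $L_0(s)=C\sum_j2^je^{-s2^j}$. Comparison with an
integral and a shift of the index give
\[
Ce^{-s}/s\leq L_0(s)\leq2C/s,\qquad L_0(s)=Ce^{-s}+2L_0(2s).
\]
Yet $\log\bar F(2^j)\sim-2r^*2^j$, so (\ref{tail}) fails.

In this example $s\log L_0(s)\to0$ and $L_0(2s)/L_0(s)\to1/2<1$. These are
the hypotheses, with $n=0$, under which Theorem 1.2 in the arXiv version of
\cite{Mi} asserts (\ref{tail}), so that statement needs a further assumption.
Its proof uses monotonicity of $x^{-1}\log\bar F(x)$, which does not hold in
general. Its corollary for regularly varying derivatives is valid for
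$r^*\in(0,\infty)$, by Theorem \ref{critI}.

\begin{thebibliography}{99}

\bibitem{Aly} S.~M. Aly, From moment explosion to the asymptotic behavior of
the cumulative distribution for a random variable, arXiv:1203.4213.

\bibitem{BF1} S. Benaim and P. Friz, Regular variation and smile asymptotics,
\emph{Math. Finance} 19 (2009), 1--12; arXiv:math/0603146.

\bibitem{BF2} S. Benaim and P. Friz, Smile asymptotics II: models with known
moment generating functions, \emph{J. Appl. Probab.} 45 (2008), 16--32;
arXiv:math/0608619.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{CFFM} A. Cant\'on, J.~L. Fern\'andez, P. Fern\'andez and V.~J.
Maci\'a, Growth of power series with nonnegative coefficients, and moments of
power series distributions, arXiv:2401.14473.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its
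Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Gu} A. Gulisashvili, Asymptotic equivalence in Lee's moment formulas
for the implied volatility and Piterbarg's conjecture, arXiv:1007.5353.

\bibitem{Lee} R.~W. Lee, The moment formula for implied volatility at extreme
strikes, \emph{Math. Finance} 14 (2004), 469--480.

\bibitem{Mi} A. Mimica, Exponential decay of measures and Tauberian theorems,
arXiv:1301.2690.

\bibitem{Na} K. Nakagawa, Application of Tauberian theorem to the exponential
decay of the tail probability of a random variable, \emph{IEEE Trans. Inform.
Theory} 53 (2007), 3239--3249; arXiv:math/0602569.

\end{thebibliography}

\end{document}
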